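\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\qq{\mathbb{Q}}
\def\zz{\mathbb{Z}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\d{\mathrm{d}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Local invariants of hyperelliptic curves with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14H10, secondary 11G20, 14H55, 14D06}
\keywords{Artin conductor, discriminant, hyperelliptic curves, Weierstrass
points, wild fibers.}

\begin{abstract}
Let $X$ be the minimal regular model of a hyperelliptic curve of genus $g\ge 2$
over a discrete valuation ring with perfect residue field, and let $d$ and
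$\delta$ be the orders of its hyperelliptic and Mumford discriminants. De Jong
related $d$ and $\delta$ to the Weierstrass points, assuming that these points
are rational, that $X$ is semistable and that $2\neq0$. We remove all three
assumptions. We then extend the identities of Cornalba--Harris and Xiao to every
reduction type in every residue characteristic. We deduce the sharp inequalities
$g\delta\le d\le 4\lfloor g^2/4\rfloor\delta$ and determine the cases of
equality. The main step is a lower bound for the conductor of a wild double
fiber. In particular, Xiao's upper bound for the slope of a hyperelliptic
fibration holds in all characteristics, including~$2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $R$ be a discrete valuation ring with fraction field $K$, normalised
valuation $v$, uniformiser $\varpi$ and perfect residue field $k$. Let $C$ be a
hyperelliptic curve of genus $g\ge2$ over $K$, with hyperelliptic involution
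$\sigma$ and minimal regular model $\rho\colon X\to S=\Spec R$. Write $\omega$
for the relative dualising sheaf and put $\lambda=\det R\rho_*\omega$. Mumford's
isomorphism on $C$ defines a rational section $\Delta$ of
$\lambda^{\otimes13}\otimes(\det R\rho_*\omega^{\otimes2})^{-1}$, and the
discriminant of an equation for $C$ defines a rational section $\Lambda$ of
$\lambda^{\otimes 8g+4}$. This paper is about the two integers
\[ \delta=\ord_v\Delta\,,\qquad d=\ord_v\Lambda\,. \]
By \cite[Theorem 1]{sa}, $-\delta$ is the Artin conductor of $X/S$. Hence (cf.
\cite[Proposition 1]{liu})
\begin{equation}\label{cond}
\delta=f+c-1\,,
\end{equation}
where $f$ is the conductor exponent of the jacobian of $C$ and $c$ is the number
of irreducible components of the geometric special fiber of $X$.

In genus two, Liu \cite{liu} expressed $d-2\delta$ in terms of the quotient of
the canonical model by $\sigma$. In higher genus, exact results are known in two
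situations. The first is residue characteristic zero. Here Horikawa's method
\cite{ho} leads to Xiao's formulas in terms of singularity indices
(\cite{xi}; see \cite[Theorem 2.6]{lz}). Matsusaka \cite{mats} proved that
$g\delta\le d\le g^2\delta$ for even $g$ and $g\delta\le d\le(g^2+1)\delta$ for
odd $g$, and for complex fibrations Xiao \cite{xi} lowered the last constant to
$g^2-1$. The second situation is that of semistable $X/S$. Here one has the
identity of Cornalba and Harris \cite{ch}, established in every characteristic
through the work of Kausz \cite{ka}, Maugeais \cite{ma} and Yamaki \cite{ya}. If
in addition $2\ne0$ in $R$ and all Weierstrass points $P$ are rational, de Jong
\cite[Theorem 1.1]{dJ} proved that
\begin{equation}\label{dejong}
(3g-1)\,d=-\frac12\sum_P\Phi_P^2+(2g-1)(g+1)\,\delta+4\,(E,\omega)
\end{equation}
for certain vertical divisors $\Phi_P$ and $E$, and expressed the hope that the
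rationality assumption could be avoided. The conductor--discriminant inequality
of Obus and Srinivasan \cite{os}, in odd residue characteristic, compares
$\delta$ with a different invariant, the minimal discriminant of an integral
equation.

Our purpose is to obtain formulas and sharp inequalities for $d$ and $\delta$
with no condition on the reduction, on the Weierstrass points, or on the
characteristics of $K$ and $k$. Passing to the completed strict henselisation of
$R$ changes none of the invariants above. From now on we therefore take $R$
complete and $k$ algebraically closed.

We begin with the extension of \eqref{dejong}. Let $F$ be the closure in $X$ of
the fixed point divisor of $\sigma$ on $C$. It has degree $2g+2$, and it is
non-reduced if $2=0$ in $R$; sums over $F(\bar K)$ are taken with
multiplicities. Let $E$ be the vertical part of the divisor of the Wronskian,
viewed as a rational section of
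$\omega^{\otimes g(g+1)/2}\otimes\rho^*\lambda^{-1}$.

Given $P\in F(\bar K)$, choose a finite extension $K'$ of $K$ over which $P$ is
rational, with valuation ring $R'$, and a regular model $X'$ of $C_{K'}$ over
$R'$ such that $C_{K'}\to C$ extends to $\psi\colon X'\to X$. Define the
vertical divisor $K_\psi$ by $\omega_{X'/R'}=(\psi^*\omega)(K_\psi)$. Let
$\Phi_P$ be the vertical $\qq$-divisor on $X'$ such that $(P,\Phi_P)=0$ and
$(2g-2)P-\psi^*\omega+\Phi_P$ has degree zero on every vertical curve. Put
\[ \varphi(P)=\frac1{[K':K]}\left(\Phi_P^2+(2g-2)^2\,(P,K_\psi)\right). \]
We shall see that $\varphi(P)$ does not depend on the choices. If $P$ is
rational we may take $X'=X$, and then $\varphi(P)$ is the number $\Phi_P^2$ of
\eqref{dejong}.

Finally, let $\mathfrak j$ be the jacobian ideal of $X/S$, so that
$\mathfrak j\,\omega$ is the image of $\Omega^1_{X/S}\to\omega$, and write the
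ideal of the fixed point scheme of $\sigma$ on $X$ as
$\mathfrak i\cdot O_X(-F)$. Put
\[ \kappa=\sum_{P\in F(\bar K)}\bigl(v(\mathfrak j(P))-v(\mathfrak i(P))\bigr)\,, \]
where $\mathfrak j(P)$ and $\mathfrak i(P)$ are the induced ideals of $R'$. If
$2\neq0$ in $R$, this turns out to be $v(\disc F/S)-(2g+2)\,v(2)$.

\begin{thm}\label{weier}
For every hyperelliptic curve $C$ of genus $g\ge2$ over $K$ one has
\begin{align}
(3g-1)\,d&=-\frac12\sum_{P\in F(\bar K)}\varphi(P)+(2g-1)(g+1)\,\delta
+4\,(E,\omega)\,,\label{W1}\\
(3g^2+1)\,d&=-\frac4g\,E^2+2g^2(g+1)\,\delta+(6g+2)\,(E,\omega)
+g(g-1)^2\,\kappa\,.\label{W2}
\end{align}
\end{thm}

Under the hypotheses of \cite{dJ}, formula \eqref{W1} is \eqref{dejong}. Formula
\eqref{W2} has the advantage that it involves no model other than $X$. To bound
$d$ we use a third formula, in which all terms are non-negative. We write
$\mathsf A_r$, $\mathsf D_r$ for the types of rational double points, and
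$\mathsf D_2$ for a pair of points of type $\mathsf A_1$. We call $X_k$ a
\emph{double fiber} if all its components have even multiplicity. By adjunction,
this forces $g$ to be odd.

\begin{thm}\label{exact}
There are non-negative integers $\alpha_i$, $\beta_j$ and $\mu$, defined in
Section~\ref{lattice} from the quotient $X/\langle\sigma\rangle$, such that
\[ d=g\,\delta+\sum_{0\le i\le (g-1)/2}2i(g-1-i)\,\alpha_i
+\sum_{1\le j\le g/2}\bigl(4j(g-j)-g\bigr)\beta_j+(g^2-1)\,\mu\,. \]
The special fiber of $X/\langle\sigma\rangle$ has $1+\sum\alpha_i+\sum\beta_j$
irreducible components. The singular locus of $X/\langle\sigma\rangle$ consists
of $\sum\beta_j$ points of type $\mathsf A_1$ and, if $\mu>0$, one configuration
$\mathsf D_{2\mu}$. If $\mu>0$, then $X_k$ is a double fiber.
\end{thm}

Over $\cc$ this is a form of Xiao's formula, with $\mu$ in the role of his index
$s_{g+2}$. If $2$ is invertible in $R$ then $\mu\le1$. In residue characteristic
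$2$, however, $\mu$ can be arbitrarily large even when $X_k$ is irreducible. The
heart of the paper is the inequality $(g-1)\mu\le f$, which gives our main
result. Put $\gamma_g=4\lfloor g^2/4\rfloor$, so that $\gamma_g=g^2$ for even
$g$ and $\gamma_g=g^2-1$ for odd $g$. By a Weierstrass model we mean the
normalisation in $K(C)$ of a smooth model of $C/\langle\sigma\rangle$.

\begin{thm}\label{main}
For every hyperelliptic curve $C$ of genus $g\ge2$ over $K$ one has
\[ g\,\delta\le d\le\gamma_g\,\delta\,. \]
More precisely, $d\le\gamma_g(c-1)+gf$ if $X_k$ is not a double fiber, and
$d\le\gamma_g(c-1)+(2g+1)f$ if it is. One has $d=g\delta$ if and only if $C$ has
a Weierstrass model with at most rational double points. One has
$d=\gamma_g\delta$ if and only if $X/S$ is semistable and each node of $X_k$
separates it into curves of arithmetic genus $\lfloor g/2\rfloor$ and
$\lceil g/2\rceil$.
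\end{thm}

Summing over the fibers of a fibration gives the following.

\begin{cor}\label{slope}
Let $X\to B$ be a relatively minimal fibration of a smooth projective surface
over a smooth projective curve, over an algebraically closed field of any
characteristic. Assume that the generic fiber is a smooth hyperelliptic curve of
genus $g\ge2$, and put $\chi=\chi(O_X)-(g-1)(g(B)-1)$. Then
\[ \frac{4g-4}{g}\,\chi\le\omega_{X/B}^2\le
\left(12-\frac{2g+1}{\lfloor g^2/4\rfloor}\right)\chi\,. \]
\end{cor}

The left-hand inequality is the slope inequality, already known in positive
characteristic \cite{ssz}. The right-hand one extends Xiao's theorem from $\cc$
to all characteristics.

For semistable curves it makes no difference whether $d$ is defined with
$\det R\rho_*\omega$ or with $\det\rho_*\omega$. In general the second choice
gives $d^0=d+(8g+4)\tau$, where $\tau$ is the length of the torsion of
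$H^1(X,O_X)$. For this variant, genus three is an exception.

\begin{thm}\label{naive}
If $g\ne3$, then $d^0\le\gamma_g\delta$. If $g=3$, then $d^0\le14\,\delta$, and
in characteristic $2$ there are curves with $d^0=14\,\delta>0$.
\end{thm}

Theorem \ref{weier} is proved in Section \ref{weierstrass} by the method of
\cite{dJ}. The remaining sections do not depend on it. In Section
\ref{involution} we resolve $X/\langle\sigma\rangle$ and prove Theorem
\ref{exact}. Section \ref{double} treats double fibers and contains the proofs
of the inequalities.

Throughout, models are projective and flat over their base. For a coherent sheaf
supported on a special fiber, $\chi$ denotes the alternating sum of the lengths
of the cohomology modules. In intersection numbers we write line bundles
additively.

\section{Weierstrass points}\label{weierstrass}

\subsection{Preliminaries}\label{prelim}

Let $\mathcal I_g$ be the stack of smooth hyperelliptic curves of genus $g$ over
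$\zz$. The fixed point scheme of $\sigma$ on the universal curve is a relative
Cartier divisor of degree $2g+2$, which we also denote by $F$. We use the
following known facts.
\begin{enumerate}
\item[(a)] The only invertible functions on $\mathcal I_g$ are $\pm1$
\cite[Proposition 7.3]{dJ07}.
\item[(b)] The section $\Lambda$ trivialises $\lambda^{\otimes8g+4}$ on
$\mathcal I_g$ \cite[Proposition 2.7]{ma}.
\item[(c)] On the universal curve, the Wronskian is a section of
$\omega^{\otimes g(g+1)/2}\otimes\rho^*\lambda^{-1}$ with divisor
$\frac{g(g-1)}2F$ \cite[Lemma 3.1]{dJ}.
\end{enumerate}

Let $\mathcal L$ be a line bundle on $\mathcal I_g$ such that some power
$\mathcal L^{\otimes m}$ has a trivialisation $s$. For an $R$-lattice $L$ in the
fiber of $\mathcal L$ at $C$, let $\deg L$ be $1/m$ times the order of $s$ with
respect to $L^{\otimes m}$. By (a), this is independent of $m$ and $s$. It is
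additive in tensor products and is preserved by isomorphisms defined over
$\mathcal I_g$. For instance, $\deg\lambda=d/(8g+4)$.

Let $\langle\,,\rangle$ be the Deligne pairing \cite{de}. By Mumford's
isomorphism, (b) and (c), the bundles $\langle\omega,\omega\rangle$,
$\langle F,\omega\rangle$ and $\langle F,F\rangle$ have finite order on
$\mathcal I_g$. The same pairings on $X/S$ are lattices in their fibers at $C$.
We denote the degrees of these lattices by $(\omega,\omega)$, $(F,\omega)$ and
$(F,F)$. The canonical isomorphism
$\det R\rho_*\omega^{\otimes2}\cong\lambda\otimes\langle\omega,\omega\rangle$
holds on $X/S$ as well as on $\mathcal I_g$, so
\begin{equation}\label{noether}
(\omega,\omega)=12\deg\lambda-\delta\,.
\end{equation}

If a line bundle $N$ on a family of curves is pulled back from the base, then
$\langle N,N\rangle$ is canonically trivial. If $N=O(V)\otimes\rho^*N_0$ on a
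regular model, with $V$ vertical, this applies to the generic fiber, and the
resulting rational section of $\langle N,N\rangle$ has order $V^2$. For the
calculus of such lattices, including the use of the divisor $K_\psi$ to follow a
base change, see also \cite[Sections 4 and 5]{ehn}.

\subsection{Proof of Theorem \ref{weier}}

By (c) and the definition of $E$, the Wronskian gives an isomorphism
\[ \omega^{\otimes g(g+1)/2}\bigl(-\tfrac{g(g-1)}2F\bigr)\cong
O_X(E)\otimes\rho^*\lambda \]
whose generic fiber comes from $\mathcal I_g$. Pairing it with $\omega$ and with
itself, we obtain
\begin{align}
\tfrac{g(g+1)}2(\omega,\omega)-\tfrac{g(g-1)}2(F,\omega)
&=(E,\omega)+(2g-2)\deg\lambda\,,\label{r1}\\
(g+1)^2(\omega,\omega)-2(g^2-1)(F,\omega)+(g-1)^2(F,F)
&=\tfrac4{g^2}E^2\,.\label{r2}
\end{align}

Two more relations are obtained by taking norms along $F$. If $s$ trivialises a
line bundle on the finite flat $S$-scheme $F$ over $F_K$, then the order of its
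norm is $\sum_{P\in F(\bar K)}v(P^*s)$. Moreover, the norm of $N|_F$ is
$\langle F,N\rangle$ for any line bundle $N$ on $X$.

Let $P$ be a $\sigma$-fixed section of a smooth hyperelliptic curve over any
base. Locally on the base, the curve is a double cover of $\pp^1$, the sheaf
$\omega$ is the pullback of $O(g-1)$, and $2P$ is the pullback of a section.
Hence $N=\omega(-(2g-2)P)$ comes from the base. By adjunction we get a canonical
trivialisation $s_P$ of
\[ \langle N,N\rangle\cong\langle\omega,\omega\rangle\otimes
(P^*\omega)^{\otimes-4g(g-1)}\,. \]
Apply this to the tautological section over the universal $F$ and take the norm.
The result is a trivialisation of
$\langle\omega,\omega\rangle^{\otimes2g+2}\otimes
\langle F,\omega\rangle^{\otimes-4g(g-1)}$ on $\mathcal I_g$.

Now let $P\in F(\bar K)$, and let $\psi\colon X'\to X$ be as in the
introduction. The bundle $N'=(\psi^*\omega)(-(2g-2)P)$ on $X'$ is $O(\Phi_P)$ up
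to a bundle from the base. Thus $s_P$ has order $\Phi_P^2$ in the $R'$-lattice
$\langle N',N'\rangle$. The Deligne pairing is compatible with base change and
with birational pullback, and adjunction on $X'$ gives
\[ \langle N',N'\rangle\cong\langle\omega,\omega\rangle_{R'}\otimes
(P^*\psi^*\omega)^{\otimes-4g(g-1)}\otimes P^*O\bigl(-(2g-2)^2K_\psi\bigr)\,. \]
So the valuation of $s_P$ with respect to the product of the first two factors,
measured by $v$, is $\varphi(P)$. This shows that $\varphi(P)$ is independent of
the choices, and that
\begin{equation}\label{r3}
(2g+2)(\omega,\omega)-4g(g-1)(F,\omega)=\sum_{P\in F(\bar K)}\varphi(P)\,.
\end{equation}

Next, on any family with involution let $\mathfrak f$ be the ideal of the fixed
point scheme. The map $z\mapsto\sigma z-z$ is a derivation into
$\mathfrak f/\mathfrak f^2$, and induces a surjection
$\Omega^1\to\mathfrak f/\mathfrak f^2$. Over $\mathcal I_g$ this gives an
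isomorphism $\omega|_F\to O(-F)|_F$. Its inverse $\theta$ trivialises
$\omega(F)|_F$. On $X$, at a point $P\colon\Spec R'\to F$, the module
$P^*\Omega^1_{X/S}$ has image $\mathfrak j(P)P^*\omega$ in $P^*\omega$ and image
$\mathfrak i(P)P^*O(-F)$ in $P^*O(-F)$. Hence
$v(P^*\theta)=v(\mathfrak j(P))-v(\mathfrak i(P))$, and taking the norm gives
\begin{equation}\label{r4}
(F,F)+(F,\omega)=\kappa\,.
\end{equation}
Suppose that $2\neq0$ in $R$. Under $\omega(F)|_F\cong\omega_{F/S}$ the trace
corresponds to $\d h/h$, for a local equation $h$ of $F$. Taking $h=\sigma z-z$
on the generic fiber, we see that the trace is $-2\theta$. The norm of the trace
is the discriminant, so $\kappa=v(\disc F/S)-(2g+2)v(2)$ as asserted in the
introduction.

Eliminating $(F,\omega)$ from \eqref{r1} and \eqref{r3} gives
\[ -\frac12\sum\varphi(P)+4(E,\omega)
=(2g-1)(g+1)(\omega,\omega)-8(g-1)\deg\lambda\,. \]
Eliminating $(F,F)$ and $(F,\omega)$ from \eqref{r1}, \eqref{r2} and \eqref{r4}
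gives
\[ -\frac4gE^2+(6g+2)(E,\omega)+g(g-1)^2\kappa
=2g^2(g+1)(\omega,\omega)-4(3g+1)(g-1)\deg\lambda\,. \]
After substituting \eqref{noether}, the coefficients of $\deg\lambda$ become
$(3g-1)(8g+4)$ and $(3g^2+1)(8g+4)$, respectively. This proves \eqref{W1} and
\eqref{W2}.\qed

\section{The hyperelliptic involution}\label{involution}

\subsection{The quotient}

Put $Z_0=X/\langle\sigma\rangle$. The Brauer group of $K$ is trivial, so $Z_0$
is a normal model of $\pp^1_K$. Let $Z\to Z_0$ be its minimal desingularisation.
It is obtained from $\pp^1_R$ by blowing up closed points. We reserve the word
\emph{exceptional} for the curves on $Z$ contracted in $Z_0$. Let $n_z$ be the
number of these over a point $z\in Z_0$, and put $n=\sum n_z$. Let
$\pi\colon Y\to Z$ be the normalisation of $Z$ in $K(C)$, and let
$\varepsilon\colon Y\to X$ be the induced morphism.

We recall some facts about rational singularities \cite[Theorem 4.1, Proposition
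8.1, Section 24]{lip}. The blow-up of such a singular point is normal and is
dominated by the minimal desingularisation. If the multiplicity is two, the
exceptional curves are $(-2)$-curves forming a diagram of type $\mathsf A$,
$\mathsf D$ or $\mathsf E$. The blow-up of a point of type $\mathsf A_r$ with
$r\ge2$ has two curves over that point. In the next proof, the use of norms of
parameters follows Artin \cite{ar}.

\begin{prop}\label{quotient}
The singularities of $Z_0$ are rational double points, none of type
$\mathsf A_r$ with $r\ge2$. The morphism $\varepsilon$ is a composition of
blow-ups of closed points, exactly $n_z$ of which lie over $z$. In particular
$Y$ is regular.
\end{prop}

\begin{proof}
We prove this for every regular model $X$ to which $\sigma$ extends, by
induction on $n$. If $n=0$ there is nothing to prove. As $H^1(Z,O_Z)=0$ and
$H^2(Z_0,O_{Z_0})=0$, the Leray spectral sequence shows that $Z_0$ has rational
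singularities.

Let $z$ be a singular point. Then $X\to Z_0$ is not \'etale over $z$, so $z$ is
the image of a fixed point $x$. Let $(A,\mathfrak m)$ and $(B,\mathfrak n)$ be
the local rings at $z$ and $x$. Choose generators $s,t$ of $\mathfrak n$ such
that, in $\mathfrak n/\mathfrak n^2$, the class of $t$ is proportional neither
to that of $s$ nor to that of $\sigma s$. The quadratic initial forms of
$s\cdot\sigma s$ and $t\cdot\sigma t$ are then coprime. So for the ideal
$\mathfrak q=(s\cdot\sigma s,\,t\cdot\sigma t)$ of $A$, the multiplicity
$e(\mathfrak qB)$ is $4$, and $\mathfrak qB$ has integral closure
$\mathfrak n^2$. Since $B$ is finite of rank two over $A$ with the same residue
field, $e(\mathfrak q)=2$. Since $A$ is singular,
$2\le e(\mathfrak m)\le e(\mathfrak q)$. Thus $z$ is a rational double point.

By Rees' theorem, the equality $e(\mathfrak m)=e(\mathfrak q)$ implies that
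$\mathfrak m$ is integral over $\mathfrak q$. Hence $\mathfrak mB$ has integral
closure $\mathfrak n^2$. It follows that the normalisation in $K(C)$ of the
blow-up $Z_1$ of $Z_0$ at $z$ is the blow-up $X_1$ of $X$ at $x$. As $Z_1$ is
normal, $Z_1=X_1/\langle\sigma\rangle$. In particular $Z_1$ has exactly one
curve over $z$, which excludes the types $\mathsf A_r$ with $r\geq2$. Now apply
the induction hypothesis to $X_1$.
\end{proof}

\subsection{Double covers}

Choose a sequence of blow-ups $Z\to\pp^1_R$, of length $N$. Let $e_i$ be the
total transform on $Z$ of the curve created by the $i$-th blow-up.

The following applies to $Z$ and to each intermediate surface of the sequence,
with $Y$ its normalisation in $K(C)$. The morphism $\pi$ is flat of degree two,
since $Y$ is Cohen--Macaulay. So $L=(\pi_*O_Y/O_Z)^{-1}$ is a line bundle, and
$Y$ is Gorenstein with $\omega_Y=\pi^*M$, where
\[ M=\omega_Z\otimes L\,. \]
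All dualising sheaves here are relative to $S$. The bundle $M$ has degree $g-1$
on the fibers. We define $d(Y)$ and $\delta(Y)$ in the same way as for $X$. The
next lemma is the usual computation for a canonical resolution, cf. \cite{ho},
in a form that does not refer to a branch divisor.

\begin{lem}\label{cover}
Put $a_i=(M,e_i)$. Then $d(Y)-g\,\delta(Y)=2\sum_{i=1}^Na_i(g-1-a_i)$.
\end{lem}

\begin{proof}
Suppose first that $N=0$. Then $Y$ has an equation $y^2+uy=w$, with $u$ and $w$
binary forms over $R$ of degrees $g+1$ and $2g+2$. Such equations define a flat
family of Gorenstein curves over an affine space $\mathbb A$ over $\zz$. On
$\mathbb A$ consider the rational section $\Lambda\otimes\Delta^{\otimes-g}$ of
the appropriate line bundle. It is invertible on the locus of smooth curves,
which meets every fiber of $\mathbb A\to\Spec\zz$. Over $\qq$, the complement of
this locus is the irreducible hypersurface where $u^2+4w$ has a multiple root.
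At the generic point of this hypersurface the curve is irreducible with one node
and the total space is regular, so $\Lambda$ has order $g$ and $\Delta$ has
order $1$. Hence $\Lambda\otimes\Delta^{\otimes-g}$ is invertible on all of
$\mathbb A$. Determinants of cohomology commute with base change, so
$d(Y)=g\,\delta(Y)$.

Now consider a single blow-up, creating a curve $e$. Then $\omega_Z$ is replaced
by its pullback twisted by $e$, and $M$ by its pullback twisted by $-ae$, where
$a$ is the corresponding $a_i$. For any $m\in\zz$, pulling back a line bundle
and twisting it by $-me$ multiplies the lattice $\det R\Gamma$ by
$\varpi^{T(m)}$, where $T(m)=m(m+1)/2$. The sheaf $\pi_*\omega_Y$ is an
extension of $\omega_Z$ by $M$, and $\pi_*\omega_Y^{\otimes2}$ is an extension
of $M\otimes\omega_Z$ by $M^{\otimes2}$. As $T(-1)=0$, the blow-up lowers $d(Y)$
by $(8g+4)T(a)$ and lowers $\delta(Y)$ by
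\[ 13\,T(a)-T(2a)-T(a-1)=4a^2+6a\,. \]
Thus it raises $d(Y)-g\,\delta(Y)$ by $2a(g-1-a)$.
\end{proof}

The same rule for $\det R\Gamma$, applied to the $n$ blow-ups that make up
$\varepsilon$, gives $d(Y)=d$ and $\delta(Y)=\delta+n$. Therefore
\begin{equation}\label{first}
d-g\,\delta=2\sum_{i=1}^Na_i(g-1-a_i)+gn\,.
\end{equation}

\subsection{Proof of Theorem \ref{exact}}\label{lattice}

Let $\mathcal V$ be the group of vertical divisors on $Z$ modulo $\zz Z_k$. The
$e_i$ form an orthogonal basis of $\mathcal V$ with $e_i^2=-1$. Up to order and
signs, it is the only such basis.

Write $\omega_Y=(\varepsilon^*\omega)(K_\varepsilon)$. The divisor
$K_\varepsilon$ is effective and $\sigma$-invariant. Thus
$K_\varepsilon=\pi^*V$ for the effective $\qq$-divisor
$V=\frac12\pi_*K_\varepsilon$, whose support is the exceptional locus. Let $V_z$
be the part of $V$ over $z$. By Proposition \ref{quotient},
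\begin{equation}\label{Vz}
V_z^2=-n_z/2\,.
\end{equation}
Put $v_i=(V,e_i)$ and
\[ p_i=a_i-v_i=\tfrac12(\varepsilon^*\omega,\pi^*e_i)\,. \]
Both $e_i$ and $Z_k-e_i$ are effective, and $\omega$ has non-negative degree on
vertical curves because $X$ is minimal. Hence $0\le p_i\le g-1$.

Intersection with $2(M-V)+(g-1)\omega_Z$ defines a linear form $\eta$ on
$\mathcal V$. It satisfies $\eta(e_i)=2p_i-(g-1)$, and it vanishes on the
exceptional curves. In particular $\eta(V)=0$, that is,
$\sum v_i(g-1-2p_i)=0$. Also $\sum v_i^2=n/2$ by \eqref{Vz}. Substituting
$a_i=p_i+v_i$ in \eqref{first}, we find
\begin{equation}\label{second}
d-g\,\delta=2\sum_{i=1}^Np_i(g-1-p_i)+(g-1)\,n\,.
\end{equation}

An exceptional curve has square $-2$, so its class is $\pm e_i\pm e_{i'}$ with
$i\ne i'$. We call $\{i,i'\}$ its \emph{support}, and we call two distinct
exceptional curves with the same support \emph{twins}. Two disjoint exceptional
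curves are orthogonal, so they are twins or have disjoint supports.

\begin{lem}\label{twins}
Suppose that there is a pair of twins. Then they are the only components of
$Z_k$ of odd multiplicity, they have multiplicity one, and $X_k$ is a double
fiber. The connected components of the exceptional locus that contain a twin
form a configuration $\Gamma_1,\dots,\Gamma_r$ of type $\mathsf D_r$, $r\geq 2$,
in which $\Gamma_1,\Gamma_2$ are the twins and
\[ \Gamma_1=Z_k-e_1-e_2\,,\qquad\Gamma_i=e_{i-1}-e_i\quad(2\le i\le r)\,. \]
For $i\le r$ one has $p_i=(g-1)/2$ and $v_i\in\zz$. The integer $r$ is even.
\end{lem}

\begin{proof}
The sum of the twins lies in $2\mathcal V$. As a divisor it is not divisible by
$2$, so it is congruent to $Z_k$ modulo $2$. Hence the twins are the only
components of odd multiplicity. All components of $(Z_0)_k$, and therefore all
components of $X_k$, have even multiplicity. In particular $g$ is odd.

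We now follow the sequence of blow-ups $Z\to\pp^1_R$. After the first one there
are two components of multiplicity one. They must be the twins; let $\Gamma_1$
be the original fiber and $\Gamma_2$ the new curve. The second center is their
common point, as any other center would create a third component of multiplicity
one. Call the new curve $\Gamma_3$. At this stage $\Gamma_1$ and $\Gamma_2$ have
square $-2$, so no later center lies on them.

Suppose that after $i\ge2$ blow-ups the components are
$\Gamma_1,\dots,\Gamma_{i+1}$, where the first $i$ are exceptional in $Z$ and
already have square $-2$. If $\Gamma_{i+1}$ is exceptional in $Z$ as well, there
must be a further blow-up. Its center lies on $\Gamma_{i+1}$ only, and we arrive
at the same situation with $i+1$ in place of $i$. If not, put $r=i$. All later
centers avoid $\Gamma_1,\dots,\Gamma_r$, so this gives the stated configuration
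and classes.

The classes of $\Gamma_1,\dots,\Gamma_r$ span the same $\qq$-vector space as
$e_1,\dots,e_r$. So for $i\le r$ we have $\eta(e_i)=0$, that is,
$p_i=(g-1)/2$, and $v_i=a_i-p_i$ is an integer. The other exceptional curves are
orthogonal to $e_1,\dots,e_r$. Thus \eqref{Vz} gives
$r/2=\sum_{i\le r}v_i^2\in\zz$.
\end{proof}

We define $\mu=r/2$ if there are twins, and $\mu=r=0$ otherwise. The indices
$i\le r$ and the curves $\Gamma_1,\dots,\Gamma_r$ contribute
\[ r(g-1)^2/2+(g-1)r=(g^2-1)\mu \]
to the right-hand side of \eqref{second}.

Suppose that an exceptional curve has three exceptional neighbours. The support
of each neighbour contains one of its two indices. So two of the neighbours have
an index in common, and being disjoint they are twins. By Lemma \ref{twins}
there is at most one pair of twins. In view of Proposition \ref{quotient}, every
exceptional curve $\Gamma$ other than $\Gamma_1,\dots,\Gamma_r$ therefore lies
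over a point $z$ of type $\mathsf A_1$. The supports of these curves are
disjoint from each other and from $\{1,\dots,r\}$.

Let $\{i,i'\}$ be the support of such a curve $\Gamma$. By \eqref{Vz} we have
$V_z=\Gamma/2$, so $p_i$ and $p_{i'}$ lie in $\frac12+\zz$. As
$\eta(\Gamma)=0$, there is an integer $j$ with $1\le j\le g/2$ and
\[ \min(p_i,g-1-p_i)=\min(p_{i'},g-1-p_{i'})=j-\tfrac12\,. \]
We define $\beta_j$ as the number of curves $\Gamma$ with this value of $j$.
Each of them, together with its two indices, contributes
\[ 4(j-\tfrac12)(g-j-\tfrac12)+g-1=4j(g-j)-g \]
to \eqref{second}.

For an index $m$ that lies in no support, $v_m=0$ and $p_m$ is an integer. We
define $\alpha_i$ as the number of such $m$ with $\min(p_m,g-1-p_m)=i$. Each of
them contributes $2i(g-1-i)$. These definitions involve only the supports and
the numbers $|\eta(e_m)|$, so they do not depend on the choice of
$Z\to\pp^1_R$.

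Adding up the contributions gives the formula of Theorem \ref{exact}. Finally
$N=r+2\sum\beta_j+\sum\alpha_i$ and $n=r+\sum\beta_j$. So $(Z_0)_k$ has
$N+1-n=1+\sum\alpha_i+\sum\beta_j$ components.\qed

\section{Double fibers}\label{double}

\subsection{Preliminaries}

The curve $C$ has a divisor of degree two, so the greatest common divisor of the
multiplicities in $X_k$ is $1$ or $2$. Let $D$ be $X_k$ divided by this number.
We use the following standard fact: \emph{if a line bundle $\mathcal N$ on $D$
has degree zero on every component, then any non-zero section trivialises it.}
Indeed, let $D_1<D$ be the largest divisor on which the section vanishes, and
put $D_2=D-D_1$. The section gives an injection
$O_{D_2}\to\mathcal N(-D_1)|_{D_2}$, with cokernel of length
$-(D_1,D_2)=D_1^2$. Since $D_1^2<0$ unless $D_1=0$, the claim follows. In
particular $H^0(D,O_D)=k$, and so $\tau=0$ if $X_k$ is not a double fiber.

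Until the end of Section \ref{conductor} we assume that $X_k=2D$, and we put
$I=O_X(-D)$. Thus $I^2=\varpi O_X$. Let $\nu$ be the supremum of the integers
$j\ge0$ such that the line bundle $I$ is trivial on $jD$. For $a=0,1$ let
$\tau_a$ be the length of the torsion of $H^1(X,I^a)$, so that $\tau_0=\tau$. By
duality, $\tau_a$ is also the length of the torsion of $H^1(X,\omega(aD))$. The
following count is of the kind familiar from Raynaud's work on multiple fibers,
cf. \cite{ra}.

\begin{lem}\label{torsion}
The number $\nu$ is finite, and $\tau_0=\lceil\nu/2\rceil$,
$\tau_1=\lfloor\nu/2\rfloor$. These numbers are the same for all regular models
of $C$.
\end{lem}

\begin{proof}
Let $j$ be large and put $b=a+2j$. As $I^b=\varpi^jI^a$ and $H^0(X,I^a)$ is free
of rank one, $H^0(I^a/I^b)$ has length $j+\tau_a$. Filter it by the submodules
$H^0(I^i/I^b)$ with $a\le i<b$. The $i$-th graded piece is the image of
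$H^0(I^i/I^b)$ in $H^0(I^i/I^{i+1})$. By the fact above, it has length one if
$I^i$ is trivial on $(b-i)D$, and is zero otherwise. The first case occurs for
the $j$ even values of $i$, and for the odd $i$ with $b-i\le\nu$. This proves
finiteness and the two formulas. The argument applies to any regular model, and
$H^1(X,I^a)$ is unchanged by blowing up a closed point.
\end{proof}

\begin{lem}\label{mu}
One has $\mu\le\nu+1$.
\end{lem}

\begin{proof}
We may assume that $\mu>0$, and we use the notation of Lemma \ref{twins}. The
twins $\Gamma_1,\Gamma_2$ have multiplicity one in $Z_k$, whereas $Y_k$ is
divisible by $2$. So for $i=1,2$ we have $\pi^*\Gamma_i=2\Theta_i$, with
$\Theta_i$ birational, hence isomorphic, to $\Gamma_i$. Then $\Theta_i^2=-1$,
and $(M,\Gamma_i)=(\omega_Y,\Theta_i)=-1$.

Let $V'$ be the part of $V$ supported on $\Gamma_1,\dots,\Gamma_r$. Then
$V'^2=-\mu$, and $(V',\Gamma_i)=(M,\Gamma_i)$ for $i\le r$. Choose
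$a\in\{0,1\}$ with $a\equiv\mu\pmod2$, and put
\[ U=V'-\tfrac a2(\Gamma_1+\Gamma_2)\,,\qquad
M_a=M\bigl(\tfrac a2(Z_k-\Gamma_1-\Gamma_2)\bigr)\,. \]
The coefficients of $V'$ are at least $\frac12$, so $U$ is effective. Moreover
$U^2=-\mu+2a-a=a-\mu$ is even. Since $\frac12(\Gamma_1+\Gamma_2)=-e_2$ in
$\mathcal V\otimes\qq$, the class of $U$ is an integral combination of
$e_1,\dots,e_r$. The combinations of even square are exactly the integral
combinations of $\Gamma_1,\dots,\Gamma_r$. Thus $U$ is an integral divisor. We
have $(M_a,U)=U^2$ and $(\omega_Z,U)=0$, so $\chi(M_a|_U)=U^2/2$. As
$H^1(Z,M_a)$ surjects onto $H^1(U,M_a|_U)$, it has length at least $(\mu-a)/2$.
It is a torsion module, because $M_a$ has degree $g-1$ on $\pp^1_K$.

The divisor $\frac a2(Z_k-\Gamma_1-\Gamma_2)$ is the integral part of
$\frac a2Z_k$. Therefore $M_a$ is the saturation of $M$ in
$\pi_*\bigl(\omega_Y(\frac a2Y_k)\bigr)$. The quotient is torsion-free with
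generic fiber $\omega_{\pp^1_K}$, so it has no non-zero global sections. Hence
$H^1(Z,M_a)$ injects into $H^1(Y,\omega_Y(\frac a2Y_k))$, and
$\tau_a\ge(\mu-a)/2$. For either value of $a$, Lemma \ref{torsion} now gives
$\nu\ge\mu-1$.
\end{proof}

\begin{lem}\label{eisenstein}
Suppose that $\nu\ge1$. There is an Eisenstein polynomial $h=T^2+b_1T+b_0$ over
$R$ such that, near each point of $X_k$, the ideal $I$ has a generator $x$ with
$h(x)\in I^{\nu+2}$ and $h'(x)\in I^{\nu+1}$. Moreover $\nu\le2v(2)$.
\end{lem}

\begin{proof}
Choose a global generator of $I/I^{\nu+1}$, and let $x$ stand for any of its
local lifts. The space $H^0(I^i/I^{i+1})$ is spanned by $\varpi^{i/2}$ or by
$\varpi^{(i-1)/2}x$, according to the parity of $i$, and the latter element is
well defined modulo $I^{i+\nu}$. Consequently, for $0\le a\le b\le a+\nu$, every
global section of $I^a/I^b$ has the form
\begin{equation}\label{span}
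c_0+c_1x\,,\qquad c_0,c_1\in R\,,\quad 2v(c_0)\ge a\,,\quad 2v(c_1)\ge a-1\,.
\end{equation}
Apply this to the section $x^2$ of $I^2/I^{\nu+2}$. We obtain
$h=T^2+b_1T+b_0$ with $b_0,b_1\in\varpi R$ and $h(x)\in I^{\nu+2}$. As $x^2$
generates $I^2$ and $b_1x\in I^3$, we have $v(b_0)=1$.

Put $m=\min(2v(b_1),2v(2)+1)$. As $h'(x)=2x+b_1$, it suffices to show that
$m\ge\nu+1$. Suppose that $m\le\nu$. The two numbers in the minimum cannot be
equal, by parity, so $h'(x)$ generates $I^m$. From
$h(x+y)=h(x)+h'(x)y+y^2$ we see that $h(x)$ is a well-defined global section of
$I^{\nu+2}/I^{\nu+1+m}$. Write it in the form \eqref{span}, and replace $h$ by
$h-c_0-c_1T$. Since $v(c_0)\ge2$ and $2v(c_1)\geq\nu+1>m$, the new polynomial is
Eisenstein and has the same value of $m$. It satisfies
\[ h(x)\in I^{\nu+1+m}\subset h'(x)^2I\,. \]
By Hensel's lemma, locally on the formal completion $\hat X$ of $X$ along $X_k$,
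there is a unique root of $h$ congruent to $x$ modulo $I^{m+1}$. The local lifts
$x$ agree modulo $I^{m+1}$, so these roots glue. We obtain a root of $h$ in
$H^0(\hat X,O_{\hat X})=R$. This is impossible for an Eisenstein polynomial of
degree two.
\end{proof}

In particular, if $2$ is invertible in $R$, then $\nu=0$ and $\mu\le1$.

\subsection{The conductor}\label{conductor}

For a vertical divisor $A$ on a regular model, put
\[ q(A)=\tfrac12\bigl((A,\omega)-A^2\bigr)\,. \]
If $A$ is effective, Riemann--Roch gives
$q(A)=\chi(\omega|_A)=-\chi(O_A(A))$.

\begin{lem}\label{q}
If $A\ge jD$ for an integer $j\ge0$, then $q(A)\ge j(g-1)/2$.
\end{lem}

\begin{proof}
Since $q(A+D)=q(A)+(g-1)/2$, we may assume that $j=0$. If $A^2=0$, then $A$ is a
non-negative multiple of $D$ and we are done. Otherwise $A$ has a component
$\Gamma$ with $(A,\Gamma)<0$. Then
$q(A)-q(A-\Gamma)=p_a(\Gamma)-1-(A,\Gamma)\ge0$, and we conclude by induction.
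\end{proof}

We shall use Bloch's theorem \cite{bl} that the Artin conductor of a regular
model is the Euler characteristic of the torsion in its de Rham complex. In our
notation it reads
\begin{equation}\label{bloch}
\delta=\chi(\Omega^2_{X/S})-\chi(\Omega^1_{X/S,\mathrm{tors}})\,.
\end{equation}
The idea of bounding $f$ from below by means of the map
$\Omega^1_{X/S}\to\omega$ is taken from Liu and Saito \cite{ls}.

\begin{prop}\label{swan}
If $X_k$ is a double fiber, then $f\ge(\nu+1)(g-1)$.
\end{prop}

\begin{proof}
Formula \eqref{cond} and Lemmas \ref{torsion}, \ref{eisenstein} and \ref{q} hold
on every regular model. So, in this proof only, we replace $X$ by a blow-up on
which $D_{\mathrm{red}}$ is a divisor with strict normal crossings. Write
$\Omega=\Omega^1_{X/S}$, and let $\iota\colon\Omega\to\omega$ be the canonical
map.

\emph{Step 1: the torsion of $\Omega$.} The completed local ring at a closed
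point is $R[[s,t]]/(\Psi)$ for some $\Psi$. There $\Omega$ has generators
$\d s,\d t$ and the relation $\Psi_s\d s+\Psi_t\d t=0$. For a suitable generator
of $\omega$, the map $\iota$ sends $\d s$ to $\Psi_t$ and $\d t$ to $-\Psi_s$.
Write $\mathfrak j=\mathfrak a\cdot O(-G)$, with $G$ an effective divisor and
$\mathfrak a$ an ideal of finite colength. Then
$\Omega_{\mathrm{tors}}=\ker\iota$ is an invertible $O_G$-module. It is locally
generated by $\Psi_s\d s+\Psi_t\d t$ divided by an equation of $G$.

Every component $\Gamma$ of $X_k$ is multiple, so it occurs in $G$. Thus
$\Omega|_\Gamma$ is locally free of rank two. It is an extension of
$\Omega^1_\Gamma$ by $O_\Gamma(-\Gamma)$, so it has degree $(\omega,\Gamma)$.
The sequence
\[ 0\to\Omega_{\mathrm{tors}}\to\Omega\to\mathfrak a\,\omega(-G)\to0 \]
remains exact on $\Gamma$, because its last term is torsion-free. Moreover
$\chi(\mathfrak a\,\omega(-G)\otimes O_\Gamma)=\chi(\omega(-G)|_\Gamma)$, because
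$\mathfrak a$ has finite colength. Hence $\Omega_{\mathrm{tors}}$ has degree
$(G,\Gamma)$ on $\Gamma$. Finally, $\Omega^2_{X/S}$ and $\coker\iota$ are
invertible $O_X/\mathfrak j$-modules with the same degree on each $\Gamma$. So
\eqref{bloch} becomes
\begin{equation}\label{bloch2}
\delta=\chi(\coker\iota)-\chi(\ker\iota)\,.
\end{equation}

\emph{Step 2: removing the components.} Let $\mathcal K$ be the kernel of the
surjection $\Omega\to\bigoplus_\Gamma\Omega^1_\Gamma$. Write
$\iota(\mathcal K)=\mathfrak b\,\omega(-A)$, with $A$ effective and
$\mathfrak b$ of finite colength. Then
$\chi(\coker\iota|_{\mathcal K})\ge q(A)$. Let $G_1$ be the sum of those
$\Gamma$ for which $\Omega_{\mathrm{tors}}\to\Omega^1_\Gamma$ is non-zero, and
put $B=G-G_1$. The kernel of $\iota|_{\mathcal K}$ is
$O(-G_1)\cdot\Omega_{\mathrm{tors}}$. This is an invertible $O_B$-module of
degree $(B,\Gamma)$ on each component $\Gamma$ of $B$, so its Euler
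characteristic is $-q(B)$. Replacing $\Omega$ by $\mathcal K$ increases the
right-hand side of \eqref{bloch2} by
$\sum\chi(\Omega^1_\Gamma)=\sum g(\Gamma)-c$. Using \eqref{cond}, we obtain
\begin{equation}\label{fbound}
f\ge1-\sum_\Gamma g(\Gamma)+q(A)+q(B)\,.
\end{equation}

\emph{Step 3: the multiplicities of $A$ and $B$.} Take a closed point lying on a
single component $\Gamma$, and parameters $s,t$ such that $\Gamma$ is given by
$s=0$. There $\mathcal K$ is generated by $\d s$ and $s\,\d t$. So $\Gamma$ has
multiplicity
\[ \min\bigl(\ord_\Gamma\Psi_t\,,\ \ord_\Gamma(s\Psi_s)\bigr) \]
in $A$. Its multiplicity in $G$ is
$\min(\ord_\Gamma\Psi_t,\ord_\Gamma\Psi_s)$, and it occurs in $G_1$ exactly
when $\ord_\Gamma\Psi_t\le\ord_\Gamma\Psi_s$. It follows that
$B=A-D_{\mathrm{red}}$.

We claim that $A\ge(\nu+2)D$. Let $m$ be the multiplicity of $\Gamma$ in $D$.
For $\Psi$ we may take any element of the kernel of $R[[s,t]]\to\hat O_X$ that
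does not lie in $(\varpi,s,t)^2$. If $\nu=0$, take $\Psi=\varpi-us^{2m}$ with
$u$ a suitable unit; the claim is then clear. If $\nu\ge1$, Lemma
\ref{eisenstein} allows us to take
\[ \Psi=h(us^m)-ws^{(\nu+2)m} \]
with $u,w\in R[[s,t]]$ and $us^m$ a lift of $x$, since this series is congruent
to $b_0$ modulo $(\varpi,s,t)^2$. Let $\partial$ be $s\,\partial/\partial s$ or
$\partial/\partial t$. Both preserve the ideals $(s^i)$, and
\[ \partial\Psi=h'(us^m)\,\partial(us^m)-\partial\bigl(ws^{(\nu+2)m}\bigr)\,. \]
As $h'(x)\in I^{\nu+1}$, the image of $\partial\Psi$ in $\hat O_X$ is divisible
by $s^{(\nu+2)m}$. This proves the claim, and it follows that $B\ge(\nu+1)D$.

\emph{Step 4: conclusion.} By Lemma \ref{q} we have
$q(A)+q(B)\ge(2\nu+3)(g-1)/2$. The same lemma gives
\[ g-\sum_\Gamma g(\Gamma)\ge g-p_a(D_{\mathrm{red}})
=q(2D-D_{\mathrm{red}})\ge\frac{g-1}2\,. \]
Substituting in \eqref{fbound}, we find
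$f\ge-(g-1)/2+(2\nu+3)(g-1)/2=(\nu+1)(g-1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The inequality $g\delta\le d$ is immediate from Theorem \ref{exact}. In that
theorem the coefficients of $\alpha_i$ and $\beta_j$ are at most $\gamma_g-g$,
since $2i(g-1-i)\le(g-1)^2/2\le\gamma_g-g$ and $4j(g-j)\le\gamma_g$. Also
$\sum\alpha_i+\sum\beta_j\le c-1$. With \eqref{cond} this gives
\[ d\le\gamma_g(c-1)+gf+(g^2-1)\mu\,. \]
If $X_k$ is not a double fiber, then $\mu=0$. If it is, then $(g-1)\mu\le f$ by
Lemma \ref{mu} and Proposition \ref{swan}. This proves the two refined bounds.
We always have $g<\gamma_g$, and $2g+1<g^2-1=\gamma_g$ for odd $g\ge3$. Hence
$d\le\gamma_g\delta$, and equality forces $f=0$.

Now $f=0$ means that the jacobian has good reduction. By \cite[Theorem 2.4]{dm}
and the usual description of the Picard scheme of a nodal curve, this holds if
and only if $X/S$ is semistable and all nodes of $X_k$ are separating. In that
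case the Cornalba--Harris identity \cite{ch,ma,ya} states that a node separating
$X_k$ into curves of genus $j$ and $g-j$ contributes $4j(g-j)$ to $d$. It
contributes $1$ to $\delta$. This gives the criterion for $d=\gamma_g\delta$.

Suppose that $C$ has a Weierstrass model $Y_0$ with at most rational double
points. Its minimal desingularisation is crepant, so it contains no
$(-1)$-curve and equals $X$. The cohomology of $\omega$ and of
$\omega^{\otimes2}$ is the same on $X$ as on $Y_0$. Thus $d=g\delta$ by the case
$N=0$ of Lemma \ref{cover}.

Conversely, suppose that $d=g\delta$. By \eqref{second} we have $n=0$. So $X=Y$,
and $M$ has non-negative degree on all vertical curves. Also, for every choice
of $Z\to\pp^1_R$, each $a_i$ is $0$ or $g-1$. If $Z_k$ is reducible, it contains
a $(-1)$-curve $e$. If $(M,e)=g-1$, then $e$ has multiplicity one and $M$ has
degree zero on all other components. One of these is a $(-1)$-curve, because
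$(\omega_Z,Z_k-e)=-1$. So in any case we can contract a $(-1)$-curve on which
$M$ has degree zero. The contracted surface has the same properties, and
repeating the step we reach $\pp^1_R$ with all $a_i=0$. Then $X$ is a crepant
desingularisation of the corresponding Weierstrass model, which therefore has at
most rational double points.\qed

\begin{proof}[Proof of Corollary \ref{slope}]
The degree of $\lambda$ on $B$ is $\chi$. Taking the degrees of the divisors of
$\Lambda$ and $\Delta$ gives $(8g+4)\chi=\sum d$ and
$12\chi-\omega_{X/B}^2=\sum\delta$, with sums over the closed points of $B$. Now
apply Theorem \ref{main} at each point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{naive}]
If $X_k$ is not a double fiber, then $\tau=0$ and $d^0=d$. Otherwise $g$ is odd,
and $2\tau\le\nu+1\le f/(g-1)$ by Lemma \ref{torsion} and Proposition
\ref{swan}. Theorem \ref{main} gives
\[ d^0\le\gamma_g(c-1)+\frac{(2g+1)(g+1)}{g-1}\,f\,. \]
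The coefficient of $f$ is less than $g^2-1$ for $g\ge5$, and equals $14$ for
$g=3$. The example below shows that the constant $14$ is attained.
\end{proof}

\subsection{Example}

Let $k$ have characteristic $2$, and let $g\ge3$ and $m\ge1$ be odd. Let $H$ be
the smooth projective curve over $k$ with equation
\[ y^2+y=(x^2+x)^{-g}\,. \]
It is hyperelliptic of genus $g$. The involution $(x,y)\mapsto(x+1,y+1)$
exchanges the two points over $x=\infty$, so it acts freely. The quotient $H_0$
has genus $(g+1)/2$. Let $B'\to B=\pp^1_k$ be the double cover
$w^2+w=\varpi^{-m}$, where $\varpi$ is a coordinate on $B$. The curve $B'$ has
genus $(m-1)/2$, and the cover is ramified only at $\varpi=0$, with conductor
exponent $m+1$.

Let $X$ be the quotient of $H\times B'$ by the diagonal involution. It is a
smooth surface, and $X\to B$ is a relatively minimal hyperelliptic fibration.
Its only singular fiber is $2H_0$, over $\varpi=0$, and there $c=1$. The
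anti-invariant part of the first \'etale cohomology of $H$ has dimension $g-1$,
so
\[ \delta=f=(m+1)(g-1)\,. \]
Since $H\times B'\to X$ is \'etale, $\chi(O_X)=(g-1)(m-3)/4$. Hence
$\chi=(g-1)(m+1)/4$ and
\[ d=(8g+4)\chi=(2g+1)f\,. \]
So the bound of Theorem \ref{main} for double fibers is attained.

Theorem \ref{exact} now gives $\mu=m+1$. Thus $X/\langle\sigma\rangle$ has a
single singular point, of type $\mathsf D_{2m+2}$, and $\mu$ is unbounded for
fixed $g$. Lemma \ref{mu} and Proposition \ref{swan} force $\nu=m$, so both are
equalities here. Finally $\tau=(m+1)/2$, and
\[ d^0=(2g+1)(g+1)(m+1)\,. \]
For $g=3$ this says that $d^0=14\,\delta$. In characteristic $2$, therefore,
even Matsusaka's bound $(g^2+1)\delta$ fails for the order of $\Lambda$ in
$(\det\rho_*\omega)^{\otimes8g+4}$.

\end{document}
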